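\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\clin}{c_{\mathrm{lin}}}
\newcommand{\pf}[1]{\noindent\textbf{Proof#1:} }
\newcommand{\fin}{\hfill$\square$\medskip}
\def\epsilon{\varepsilon}

\begin{document}
\title{\bf Admissible speeds and critical speed for reaction diffusion equations with a bounded shifting habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar reaction diffusion equation whose reaction term depends on $x-ct$ and is negative outside a bounded habitat. Bouhours and Nadin proved that travelling waves exist when $c$ is below a first threshold and do not exist when $c$ is above a second one. They conjectured that the two thresholds coincide.

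\noindent Under their hypotheses, we find all the possible sets of speeds for which a wave exists. These are exactly the sets $(0,a)\cup K$ with $a>0$ and $K\subset(0,\infty)$ compact, so the conjecture is false in general. We then prove the conjecture for a homogeneous patch surrounded by a constant death rate $\delta$, when either the per capita growth rate is unimodal or the derivative of the growth function is at least $-\delta$. This covers all the reaction terms simulated by Bouhours and Nadin. Lastly, we construct a monostable patch which has no critical speed.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation: critical speeds in models of climate change}

A population whose habitat is displaced at speed $c>0$ can be described by
\be\label{P}\tag{P}
u_t-u_{xx}=f(x-ct,u),\quad x\in\R,\ t>0,\qquad u(0,\cdot)=u_0\geq0 .
\ee
Models of this kind go back to Potapov and Lewis \cite{PL} and to Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ}. When $f(z,s)/s$ decreases in $s$ (the KPP case), the population persists if and only if $c$ is smaller than a critical speed, which is given by a principal eigenvalue \cite{BDNZ,BR}.

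With an Allee effect the linearized equation no longer decides persistence. After the numerical study \cite{RRBK}, Bouhours and Nadin \cite{BN} considered general reaction terms with a bounded favourable zone. They obtained two thresholds, one for the existence and one for the non-existence of travelling waves, and conjectured from simulations that these are equal. The obstacle is that a wave increases at the back and decreases at the front. It is therefore neither a subsolution nor a supersolution for any other speed.

Later works deal with related questions. Bouhours and Giletti \cite{BG} proved that there is a sharp threshold speed for monostable equations when $f$ is nondecreasing in $z$. Their habitat is unbounded, and they point to the lack of monotonicity in $c$ as a difficulty of the bounded case. For a bounded habitat and a strong Allee effect, Li and Otto \cite{LO} obtained a critical size of the habitat at a fixed speed. Hasan, Mac C\'arthaigh and Wieczorek \cite{HMW} computed, in a specific model, a speed at which two waves merge and disappear. Barker et al.\ \cite{BFHJW} studied habitats which move by a finite distance, and left open the uniqueness of the critical rate in their general setting. We know of no earlier proof or disproof of the conjecture of \cite{BN} outside the KPP framework.

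\subsection{Framework}

We keep the hypotheses of \cite{BN}, written for nonnegative densities. The function $f:\R\times[0,\infty)\to\R$ is measurable in $z$ and satisfies
\begin{gather}
f(z,0)=0,\label{h1}\\
f(z,\cdot)\text{ is Lipschitz and of class }C^1,\text{ uniformly in }z,\label{h2}\\
f(z,s)\leq0\quad\text{for }s\geq M,\label{h3}\\
f(z,s)\leq-\delta s\quad\text{for }|z|>R,\ 0<s<M,\label{h4}\\
\int_\R\Big(\frac{(v')^2}{2}-\int_0^{v(z)}f(z,s)\,ds\Big)dz<0\quad\text{for some }0\leq v\in H^1(\R),\label{h5}
\end{gather}
where $M,R,\delta>0$. A \emph{wave} with speed $c$ is a solution $U\in W^{2,\infty}_{\rm loc}(\R)$ of
\be\label{S}\tag{S}
U''+cU'+f(z,U)=0,\qquad U\geq0,\quad U\not\equiv0,\quad U(\pm\infty)=0 .
\ee
We denote by $\Sigma(f)$ the set of all $c>0$ for which a wave exists. The linear speed $\clin\geq0$ is defined by
\be\label{clin}
\frac{\clin^2}{4}=\max\Big\{0,\ \sup_{\|v\|_{L^2}=1,\ v\in H^1(\R)}\int_\R f_s(z,0)v^2-(v')^2\Big\}.
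\ee
If $\clin>0$, then \eqref{h5} holds, as one sees by taking a small multiple of a test function.

Theorem 1.1 of \cite{BN} states that under \eqref{h1}--\eqref{h5} there are $0<\underline c\leq\overline c<\infty$ with
\be\label{BN}
(0,\underline c)\subset\Sigma(f)\subset(0,\overline c\,].
\ee
We always take the best such constants. Conjecture 1 of \cite{BN} is that $\underline c=\overline c$. The simulations behind it concern the \emph{patch model}
\be\label{patch}
f(z,s)=f_0(s)\ \text{ if }|z|<R,\qquad f(z,s)=-\delta s\ \text{ if }|z|\geq R .
\ee

\subsection{Main results}

Our first theorem replaces the two inclusions \eqref{BN} by a necessary and sufficient condition.

\begin{Th}\label{thA}
A set $\Sigma\subset(0,\infty)$ is equal to $\Sigma(f)$ for some $f$ satisfying \eqref{h1}--\eqref{h5} if and only if
$$\Sigma=(0,a)\cup K,\qquad\text{with }a>0\text{ and }K\subset(0,\infty)\text{ compact, possibly empty.}$$
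One can then choose $f$ equal to $-\delta s$ for $|z|\geq R$, and equal for $|z|<R$ to a function of class $C^\infty([-R,R]\times[0,\infty))$.
\end{Th}

Thus $\overline c/\underline c$ can take any value in $[1,\infty)$, and the admissible speeds above $\underline c$ may form a Cantor set. The proof relies on a family of degenerate waves, one for each speed, which can be removed independently of each other. Ding and Giletti \cite{DG} have prescribed speeds in a different problem, that of pulsating fronts in periodic media.

Our second theorem proves the conjecture in the setting that suggested it.

\begin{Th}\label{thB}
Let $f$ be given by \eqref{patch} and satisfy \eqref{h1}--\eqref{h4}. Assume one of the following conditions.
\begin{itemize}
\item[{\rm(H1)}] For some $s^*\in[0,M]$, the function $r(s):=f_0(s)/s$ is nondecreasing on $(0,s^*)$ and nonincreasing on $(s^*,M)$.
\item[{\rm(H2)}] $f_0'\geq-\delta$ on $[0,M]$.
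\end{itemize}
Then there exists $c^*\in[\clin,\infty)$ with the following properties.
\begin{itemize}
\item If $0<c<c^*$, there is a wave with speed $c$. There is also a compactly supported Lipschitz function $\underline u\geq0$, $\underline u\not\equiv0$, such that the solution of \eqref{P} satisfies $u(t,x)\geq\underline u(x-ct)$ whenever $u_0$ is bounded and $u_0\geq\underline u$.
\item If $c>c^*$, there is no wave, and $u(t,\cdot)\to0$ uniformly for every bounded $u_0\geq0$.
\item If $c^*>\clin$, there is a wave with speed $c^*$.
\end{itemize}
In particular, under \eqref{h5}, one has $\underline c=\overline c=c^*>0$.
\end{Th}

Condition (H1) includes KPP terms and the usual weak and strong Allee effects, for all $R$ and $\delta$. Condition (H2) holds for \emph{every} $f_0$ once $\delta\geq\max_{[0,M]}(-f_0')$. The proof shows that the branch of maximal waves can always be continued towards lower speeds. As is classical at a fold \cite{CR}, the direction of the branch is given by the sign of an integral. The main work is to find this sign, which we do by comparing the back and the front of the wave at equal densities.

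These conditions cannot simply be dropped. In Proposition \ref{counter} we give a patch model with a smooth monostable $f_0$ for which $\underline c<\overline c$.

\bigskip\noindent\textbf{Organisation of the paper}

\medskip\noindent Section \ref{s2} contains general properties of $\Sigma(f)$ and the necessity part of Theorem \ref{thA}. The sufficiency part is proved in section \ref{s3}, and Theorem \ref{thB} in section \ref{s4}. Section \ref{s5} is devoted to examples and open questions.

\section{The set of admissible speeds}\label{s2}

In this section $f$ satisfies \eqref{h1}--\eqref{h4}, and $\Lambda=\sup|f_s|$. Throughout the paper,
$$\kappa=\sqrt{\delta+c^2/4},\qquad\lambda=\kappa-c/2,\qquad\mu=\kappa+c/2 .$$
Hence $\mu-\lambda=c$, $\lambda\mu=\delta$, and $e^{\lambda z}$, $e^{-\mu z}$ solve $v''+cv'=\delta v$.

\subsection{Estimates and subsolutions}

The first two lemmas are standard, see \cite{BR,BN} for similar statements.

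\begin{Lemma}\label{est}
A wave $U$ with speed $c>0$ satisfies $0<U\leq M$, $|U'|\leq(c+\sqrt\Lambda)U$ and
\be\label{decay}
U(z)\leq U(-R)e^{\lambda(z+R)}\ \ (z\leq-R),\qquad U(z)\leq U(R)e^{-\mu(z-R)}\ \ (z\geq R).
\ee
Moreover $v=e^{cz/2}U\in H^1(\R)$ and
\be\label{ray}
\frac{c^2}{4}\int_\R v^2=\int_\R\frac{f(z,U)}{U}v^2-(v')^2 .
\ee
In particular $c^2\leq4\sup f(z,U)/U\leq4\Lambda$.
\end{Lemma}

\pf{} Positivity follows from uniqueness for the Cauchy problem. The bounds $U\leq M$ and \eqref{decay} follow from the maximum principle. The function $w=U'/U$ satisfies $w'\leq\Lambda-w^2-cw$. If $w^2+cw>\Lambda$ at some point, then $w$ blows up on one side of this point, which is impossible. Hence $|w|\leq c+\sqrt\Lambda$. As $\mu>c/2$, we get $v\in H^1(\R)$, and \eqref{ray} follows by multiplying the equation for $v$ by $v$. \fin

A \emph{subsolution} at speed $c$ is a Lipschitz function $\underline u\geq0$, $\underline u\not\equiv0$, vanishing at $\pm\infty$, with $\underline u''+c\underline u'+f(z,\underline u)\geq0$ in the sense of distributions. In particular $\underline u'$ may have upward jumps.

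\begin{Lemma}\label{sub}
If there is a subsolution at speed $c>0$, then there is a wave $\overline U_c$ which lies above all the subsolutions at this speed. Moreover $(0,\clin)\subset\Sigma(f)$.
\end{Lemma}

\pf{} Subsolutions are at most $M$ by the maximum principle. Let $U_0=M$ and let $U_{n+1}$ be the bounded solution of
$$-U_{n+1}''-cU_{n+1}'+\Lambda U_{n+1}=f(z,U_n)+\Lambda U_n .$$
This sequence is nonincreasing and stays above every subsolution. Its limit is a bounded nontrivial solution. It satisfies \eqref{decay} by comparison, so it is a wave.

If $c<\clin$, then by \eqref{clin} there are $\nu>0$ and a positive Dirichlet eigenfunction $\varphi$ on a large interval with $\varphi''+c\varphi'+f_s(z,0)\varphi=\nu\varphi$. A small multiple of $\varphi$, extended by $0$, is a subsolution. \fin

\subsection{Limits of waves}

\begin{Prop}\label{closed}
Let $U_n$ be waves with speeds $c_n\to c>0$. Up to extraction, either $U_n$ converges in $C^1_{\rm loc}$ to a wave with speed $c$, or $\max U_n\to0$ and $c=\clin$. If $c_n>c$ for all $n$, then $c\in\Sigma(f)$ in both cases.
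\end{Prop}

The last assertion requires a lemma on small waves.

\begin{Lemma}\label{small}
For each $c>0$ there is $\epsilon_0>0$ with the following property. If $0<h\leq\epsilon_0$ and $U$ is a wave with speed $c+h$ such that $\max U\leq\epsilon_0$, then there is a compactly supported subsolution at speed $c$.
\end{Lemma}

\pf{ of Lemma \ref{small}} Let $\epsilon=\max U$ and $h\leq1$. By Lemma \ref{est} there are $C,m_0,\nu>0$, independent of $U$ and $h$, such that $|U'|\leq CU$, $U\geq m_0\epsilon$ on $[-R,R]$, and $U\leq\epsilon e^{-\nu(|z|-R)}$ elsewhere. Take $\gamma>0$, $L>R$, and a smooth bounded $\psi$ with $\psi=z/2$ on $[-L,L]$ and $|\psi'|,|\psi''|\leq1$. Set
$$W=U+h(\psi U-\gamma\epsilon).$$
Since $U''+cU'=-hU'-f(z,U)$, hypothesis \eqref{h2} gives, on $\{W>0\}$,
$$\frac{W''+cW'+f(z,W)}{h}=(2\psi'-1)U'+(\psi''+c\psi')U-\gamma\epsilon f_s(z,0)+o(1)\,\epsilon .$$
Here $o(1)\to0$ uniformly in $z$ as $h,\epsilon\to0$, with $\gamma$ and $\psi$ fixed. The sum of the first three terms on the right is at least
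$$\epsilon\Big(\frac{cm_0}2-\gamma\Lambda\Big)\ \text{ if }|z|\leq R,\qquad\epsilon\gamma\delta\ \text{ if }R<|z|\leq L,\qquad\epsilon\big(\gamma\delta-C'e^{-\nu(L-R)}\big)\ \text{ if }|z|>L,$$
where $C'=3C+1+c$. Choose $\gamma$ small, then $L$ large, then $\epsilon_0$ small. Then $\max(W,0)$ is a subsolution. Its support is compact because $W(\pm\infty)<0$. \fin

\pf{ of Proposition \ref{closed}} The maximum of $U_n$ is attained in $[-R,R]$. If it does not tend to $0$, Lemma \ref{est} gives a subsequence converging to a wave. Otherwise a subsequence of $U_n/\max U_n$ converges to a positive solution $\varphi$ of $\varphi''+c\varphi'+f_s(z,0)\varphi=0$ which satisfies \eqref{decay}. Then $v=e^{cz/2}\varphi$ is a positive $H^1$ solution of $v''+f_s(z,0)v=c^2v/4$. It is therefore a ground state, and $c=\clin$. If also $c_n>c$, Lemmas \ref{small} and \ref{sub} give $c\in\Sigma(f)$. \fin

\pf{ of Theorem \ref{thA}, necessity} If $\clin=0$ or $\clin\in\Sigma(f)$, then $\Sigma(f)$ is closed in $(0,\infty)$ by Proposition \ref{closed}, and we take $a=\underline c$ from \eqref{BN}. Otherwise we take $a=\clin$. Then $(0,a)\subset\Sigma(f)$ by Lemma \ref{sub}, and $\Sigma(f)$ does not accumulate at $a$ from the right, by Proposition \ref{closed}. In both cases $K=\Sigma(f)\cap[a,\infty)$ is compact. \fin

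\section{Construction of a reaction term with prescribed speeds}\label{s3}

Suppose that $f(z,s)=-\delta s$ for $|z|\geq R$. As in \cite{PL,BDNZ}, waves are then the positive solutions on $[-R,R]$ with
\be\label{robin}
U'(-R)=\lambda U(-R),\qquad U'(R)=-\mu U(R).
\ee
For $a>0$ put $r_a=a^2/4+\omega^2$, where $\omega\in(0,\pi/2R)$ solves $\omega\tan(\omega R)=\sqrt{\delta+a^2/4}$. If $f_s(z,0)=r_a$ for $|z|<R$, the ground state in \eqref{clin} is $\cos\omega z$ continued by exponentials, and $\clin=a$. By \eqref{ray}, in this case,
\be\label{low}
\text{a wave such that }f(z,U)<r_aU\text{ on }(-R,R)\text{ has speed }c<a .
\ee

In the rest of this section $R=\delta=1$ and $f(z,s)=s\,g(z,\log s)$ for $|z|<1$. In terms of $y=\log U$, the problem is
\begin{gather}
y''+(y')^2+cy'+g(z,y)=0\quad\text{on }(-1,1),\label{ylog}\\
y'(-1)=\lambda(c),\qquad y'(1)=-\mu(c).\label{ybc}
\end{gather}

\subsection{A family of degenerate waves}

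\begin{Prop}\label{family}
There are a smooth function $Y(z,c)$, defined for $|z|\leq1$ and $c$ near $0$, with $Y(z,0)=-z^2/2$ and $Y_c>0$, a smooth function $G$ on the region swept by the graphs of the $Y(\cdot,c)$, and $\eta>0$, such that for $|c|\leq\eta$:
\begin{itemize}
\item[(i)] $Y(\cdot,c)$ solves \eqref{ylog}--\eqref{ybc} with $g=G$;
\item[(ii)] $Y(\cdot,c)$ is the only $y\in C^2([-1,1])$ which satisfies \eqref{ybc}, $|y+z^2/2|\leq\eta$ and
\be\label{ysub}
y''+(y')^2+cy'+G(z,y)\geq0,
\ee
in the sense that any such $y$ equals $Y(\cdot,c)$.
\end{itemize}
\end{Prop}

\pf{} Let $N=e^{-z^2}$ and $\xi_0=1-z/2$. Choose smooth functions $\zeta_1,\zeta_2$ with $\zeta_i'(\pm1)=0$ and
\be\label{zeta}
\int_{-1}^1\frac{N\zeta_1'}{\xi_0^2}\neq0,\qquad\int_{-1}^1\frac{N\zeta_2'}{\xi_0^2}=0,\qquad\int_{-1}^1\frac{N\zeta_2'}{\xi_0^3}=-1 .
\ee
We look for $Y$ in the form
$$Y(z,c)=-\kappa(c)\frac{z^2}2+c\,\xi_0(z)+P(c)\zeta_1(z)+B\frac{c^2}{2}\zeta_2(z),$$
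where $B$ is a constant and $P(0)=\dot P(0)=0$, the dot denoting $d/dc$. Then \eqref{ybc} holds. The function $\xi=Y_c$ equals $\xi_0>0$ at $c=0$. So for small $c$ we can define $G$ by
\be\label{defG}
G(z,Y)=-\big(Y''+(Y')^2+cY'\big),
\ee
and (i) holds. We choose $P$ so that all these solutions are degenerate, and then $B$ so that they are tangencies of the right sign.

\medskip\noindent\emph{Step 1: choice of $P$.} Differentiating \eqref{defG} in $c$ gives
$$G_y(z,Y)=V:=-\frac{\xi''+(2Y'+c)\xi'+Y'}{\xi}.$$
Both $V$ and $Y'$ are explicit smooth functions of $(z,c,P,\dot P)$. Consider $c,P,\dot P$ as independent variables and let $H(c,P,\dot P)=\varphi'(1)$, where
$$\varphi''+(2Y'+c)\varphi'+V\varphi=0,\qquad\varphi(-1)=1,\quad\varphi'(-1)=0 .$$
At the origin $Y'=-z$ and $\xi'=-1/2$. Thus $V=0$, $\varphi\equiv1$ and $H=0$. For each first order partial derivative $\partial$ at the origin we have $(N\partial\varphi')'=-N\partial V$, so that $N(1)\partial H=-\int N\partial V$. In particular
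$$N(1)\,\partial_{\dot P}H=\int_{-1}^1\frac{(N\zeta_1')'}{\xi_0}=-\frac12\int_{-1}^1\frac{N\zeta_1'}{\xi_0^2}\neq0 .$$
By the implicit function theorem, $H=0$ is locally a smooth differential equation for $P$. Let $P$ be its solution with $P(0)=0$. Then $\dot P(0)=0$.

The same computation shows that the part of $N(1)\partial_cH$ which depends on $B$ is $-\frac B2\int N\zeta_2'/\xi_0^2=0$. Hence $\ddot P(0)=-\partial_cH/\partial_{\dot P}H$ does not depend on $B$.

\medskip\noindent\emph{Step 2: choice of $B$.} Differentiating \eqref{defG} twice at $c=0$, where $G_y=0$, we get
$$G_{yy}(z,-z^2/2)\,\xi_0^2=\frac12-\frac{(NY_{cc}')'}{N},\qquad Y_{cc}=-\frac{z^2}8+\ddot P(0)\zeta_1+B\zeta_2 .$$
By \eqref{zeta} and an integration by parts, $\int NG_{yy}(z,-z^2/2)\,dz=C_0-B$, with $C_0$ independent of $B$. We fix $B>C_0$.

\medskip\noindent\emph{Step 3: proof of (ii).} For small $\alpha$ and $c$, let $y(z;\alpha,c)$ solve \eqref{ylog} with $g=G$, $y(-1)=Y(-1,c)+\alpha$ and $y'(-1)=\lambda$. Put $T(\alpha,c)=y'(1;\alpha,c)+\mu$. Then $T(0,c)=0$ by (i), and $T_\alpha(0,c)=H=0$ by Step 1. At $(0,0)$ we have $y_\alpha\equiv1$ and $(Ny_{\alpha\alpha}')'=-NG_{yy}$, whence $N(1)T_{\alpha\alpha}(0,0)=B-C_0>0$.

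We can therefore choose $\alpha_0>0$ and then $\eta>0$ such that, for $|c|\leq\eta$,
$$T(\alpha,c)>0\ \text{ if }0<|\alpha|\leq\alpha_0,\qquad y(z;-\alpha_0,c)<-\frac{z^2}2-\eta,\qquad y(z;\alpha_0,c)>-\frac{z^2}2+\eta .$$
Let $y$ be as in (ii). We use the classical sweeping argument. Let $\alpha$ be the smallest number in $[-\alpha_0,\alpha_0]$ for which $d=y(\cdot;\alpha,c)-y\geq0$. Then $d$ vanishes somewhere, and
$$d''+b_1d'+b_0d\leq0,\qquad d'(-1)=0,\qquad d'(1)=T(\alpha,c)\geq0,$$
with bounded $b_0,b_1$. The strong maximum principle and Hopf's lemma give $d\equiv0$. Thus $T(\alpha,c)=0$, so $\alpha=0$ and $y=Y(\cdot,c)$. \fin

\subsection{Selection of the speeds}

\pf{ of Theorem \ref{thA}, sufficiency} We write $\theta=y+z^2/2$.

\medskip\noindent\emph{Step 1: a thin neighbourhood of the family.} Let $y$ satisfy \eqref{ysub} with $c>0$, and suppose that $|\theta|\leq3\epsilon\leq\eta$. Fix a nonnegative, nonzero $\psi\in C_c^\infty(0,1)$. The functions $U=e^y$ and $U_0=e^{-z^2/2}$ satisfy
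$$U''+cU'+UG(z,y)\geq0,\qquad U_0''+U_0G(z,-z^2/2)=0 .$$
Subtracting and testing against $\psi$ gives $c\int U\psi'\leq C\epsilon$. On the other hand $\int U\psi'=\int zU_0\psi+O(\epsilon)$, and $\int zU_0\psi>0$. So we can fix $\epsilon\in(0,\eta/3]$ such that these conditions force $c\leq\eta$.

Next fix $c_0\in(0,\eta]$ such that $|Y(z,c)+z^2/2|\leq\epsilon$ for $0\leq c\leq c_0$. Replacing $f$ by $\ell^2f(\ell z,s)$ multiplies $\Sigma(f)$ by $\ell$ and preserves the hypotheses. Hence we may assume that $(0,a)\cup K\subset(0,c_0]$.

\medskip\noindent\emph{Step 2: definition of $f$.} Let $\Pi\geq0$ be a smooth function on $\R$ whose zero set is $K$, and define $G_1$ by
$$G_1(z,Y(z,c))=G(z,Y(z,c))-\Pi(c).$$
Take smooth $\chi_1,\chi_2:\R\to[0,1]$ as follows: $\chi_1=1$ on $[-\epsilon,\epsilon]$ and $\chi_1=0$ outside $(-2\epsilon,2\epsilon)$, while $\chi_2=1$ on $(-\infty,-4\epsilon]$ and $\chi_2=0$ on $[-3\epsilon,\infty)$. For $n\geq\max_{|\theta|\leq3\epsilon}|G_1|$, set
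$$g=\chi_1(\theta)\,G_1+\chi_2(\theta)(r_a-e^y)-\big(1-\chi_1(\theta)-\chi_2(\theta)\big)\,n .$$
For $|z|<1$, the resulting $f$ equals $s(r_a-s)$ for small $s$ and $-ns$ for $s\geq M:=e^{2\epsilon}$. It has the required smoothness, $\clin=a$, and \eqref{h1}--\eqref{h5} hold. Lemma \ref{sub} gives $(0,a)\subset\Sigma(f)$. If $c\in K$, then $g=G$ on the graph of $Y(\cdot,c)$, so that $c\in\Sigma(f)$.

\medskip\noindent\emph{Step 3: no other speed is admissible for large $n$.} Let $U=e^y$ be a wave with speed $c$. The constants below do not depend on $n$. Since $g\leq C$, Lemma \ref{est} gives $c\leq C$ and $U\leq M$. Thus $(e^{cz}U')'\geq-Ce^{cz}$. Every interval of length $1$ contains a point where $|U'|\leq M$. Integrating from such points on both sides of a given $z$, we get $|U'|\leq C$. Therefore
$$\int_{-1}^1f(z,U)\,dz=-\big[U'+cU\big]_{-1}^{1}\geq-C .$$
Where $2\epsilon\leq|\theta|\leq3\epsilon$, we have $f(z,U)=-nU$, $U\geq1/C$ and $|\theta'|\leq C$. If $\theta$ crossed one of these two bands, the integral above would be at most $C-n/C$. This is impossible for large $n$. So one of the following holds on the whole of $[-1,1]$.
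\begin{itemize}
\item $\theta>2\epsilon$. Then $f(z,U)<0$ everywhere, which contradicts \eqref{ray}.
\item $\theta<-2\epsilon$. Then $g(z,y)<r_a$, and $c<a$ by \eqref{low}.
\item $|\theta|<3\epsilon$. Then $g\leq G_1\leq G$, so \eqref{ysub} holds. By Step 1 and Proposition \ref{family}, $y=Y(\cdot,c)$. Hence $g=G$ on this graph, which forces $\Pi(c)=0$ and $c\in K$.
\end{itemize}
This proves that $\Sigma(f)=(0,a)\cup K$. \fin

\section{Existence of a critical speed in the patch model}\label{s4}

We now work under the hypotheses of Theorem \ref{thB}. Let $u(z;\alpha,c)$ solve
$$u''+cu'+f_0(u)=0\ \text{ on }[-R,R],\qquad u(-R)=\alpha,\quad u'(-R)=\lambda(c)\alpha,$$
and put $\Theta(\alpha,c)=u'(R)+\mu(c)u(R)$. We only consider parameters for which $u>0$ on $[-R,R]$. They form an open set on which $\Theta$ is $C^1$, and the zeros of $\Theta$ are the waves.

\subsection{Direction of the folds}

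\begin{Prop}\label{fold}
Let $U=u(\cdot;\alpha,c)$ be a wave with $c>0$. If $\phi:=u_\alpha(\cdot;\alpha,c)\geq0$ on $[-R,R]$ and $\Theta_\alpha(\alpha,c)=0$, then $\Theta_c(\alpha,c)>0$.
\end{Prop}

The proof reduces to the following inequality, in which $f_0$ does not appear. We establish it by a calibration argument.

\begin{Lemma}\label{ineq}
Let $\tau:(-\infty,\sigma_1]\to(0,1)$ be continuous, $k_1=1+\tau$ and $k_2=1-\tau$. Let $h_1,h_2>0$ solve
\be\label{hode}
(h_i^2)'=\frac{k_i^2-h_i^2}{k_i},\qquad h_i(-\infty)=1,
\ee
and assume that the integrals $I_i=\int_{-\infty}^{\sigma_1}\tau^2h_i^2k_i^{-3}\,d\sigma$ are finite. Then
\be\label{key}
I_2-I_1\geq\frac{\tau}{k_1}\Big(\frac{h_1}{\sqrt{k_1}}-\frac{h_2}{\sqrt{k_2}}\Big)_+^2\ \Big|_{\sigma=\sigma_1}.
\ee
\end{Lemma}

\pf{ of Lemma \ref{ineq}} The function $h_1$ increases wherever $h_1<1$, and $h_2$ decreases wherever $h_2>1$. In view of the limits at $-\infty$, this gives $h_2\leq1\leq h_1$.

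Let $\gamma(t)=(1-1/t)^2$ and $\Gamma(h)=\int_1^h2t\gamma(t)\,dt$. By \eqref{hode},
$$\frac{\tau^2h_i^2}{k_i^3}=\frac{\tau^2}{k_i}-\gamma(k_i)(h_i^2)' .$$
Now $(h_i^2)'$ has the sign of $k_i-h_i$, and $\gamma$ decreases on $(0,1]$ and increases on $[1,\infty)$. Hence
$$\gamma(k_1)(h_1^2)'\geq\Gamma(h_1)',\qquad\gamma(k_2)(h_2^2)'\leq\Gamma(h_2)' .$$
Since $\Gamma(h_1)\geq0\geq\Gamma(h_2)$ and $k_1\leq2$, integration gives
$$I_2-I_1\geq\int_{-\infty}^{\sigma_1}\tau^2\Big(\frac1{k_2}-\frac1{k_1}\Big)\geq\int_{-\infty}^{\sigma_1}\frac{\tau^3}{k_2}.$$
The functions $d_i=|h_i-1|$ satisfy
$$d_i'=\frac{\tau-d_i}2\Big(\frac1{h_i}+\frac1{k_i}\Big)\leq\frac{(\tau-d_i)_+}{k_2},$$
because $h_i,k_i\geq k_2$ whenever $d_i<\tau$. We use twice the elementary bound $x^2y\leq\frac4{27}(x+y)^3$ for $x,y\geq0$. First, it gives $(d_i^3)'\leq\frac49\tau^3/k_2$. Therefore
$$I_2-I_1\geq\tfrac94d^3,\qquad d:=\max\{d_1(\sigma_1),d_2(\sigma_1)\}.$$
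Second, at $\sigma_1$, set $t=\tau/(2+\tau)$. We have $k_1k_2\leq1$ and $h_1-k_1h_2\leq(2+\tau)(d-t)$. So the right-hand side of \eqref{key} is at most
$$\frac{\tau}{k_1^2}(h_1-k_1h_2)_+^2\leq\frac{(2+\tau)^3}{(1+\tau)^2}\,t\,(d-t)_+^2\leq12\cdot\frac4{27}\,d^3\leq\frac94d^3 .$$
This proves \eqref{key}. \fin

\pf{ of Proposition \ref{fold}} The function $\phi$ solves $\phi''+c\phi'+f_0'(U)\phi=0$ with the conditions \eqref{robin}. By uniqueness for the Cauchy problem, $\phi>0$ on $[-R,R]$. We extend $\phi$ to $\R$ by exponentials, in the same way as $U$, and set
$$\rho=e^{cz}\phi,\qquad\beta=U(R),\qquad I=-\int_\R\rho\,U'\,dz .$$
The derivative $u_c$ satisfies $[e^{cz}(\phi u_c'-\phi'u_c)]'=-\rho U'$. Since $d\lambda/dc=-\lambda/(\lambda+\mu)$ and $d\mu/dc=\mu/(\lambda+\mu)$, we obtain
\be\label{tails}
\rho(R)\,\Theta_c=-\frac{\lambda\,\rho(-R)\alpha}{\lambda+\mu}-\int_{-R}^R\rho U'+\frac{\mu\,\rho(R)\beta}{\lambda+\mu}=I .
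\ee
Indeed the two fractions, with their signs, are the contributions of $z<-R$ and $z>R$ to $I$. We must prove that $I>0$.

We will use the following observation. If $v>0$ and $v''+cv'+Vv=0$ on an interval where $V\geq-\delta$, then $e^{\mu z}(v'-\lambda v)$ and $e^{-\lambda z}(v'+\mu v)$ are nonincreasing. Hence
\be\label{prop}
v'\leq\lambda v\ \text{ propagates to the right,}\qquad v'\geq-\mu v\ \text{ propagates to the left.}
\ee

\noindent\emph{Step 1: shape of the wave.} On $[-R,R]$ we have $\rho''-c\rho'+f_0'(U)\rho=0$. It follows that $\rho'U'+\rho f_0(U)$ is a constant $\omega$, and that $(U'/\phi)'=-\omega e^{-cz}/\phi^2$. As $U'(-R)>0>U'(R)$, this constant is positive. We multiply $\phi$ by a positive number so that
\be\label{first}
\rho'U'+\rho f_0(U)=1\quad\text{on }[-R,R].
\ee
Then $U'$ has a single zero $z_0$. The maximum $m=U(z_0)$ satisfies $f_0(m)>0$, so $U''(z_0)<0$. At the endpoints, \eqref{first} reads
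\be\label{ends}
\rho(-R)\big(f_0(\alpha)+\delta\alpha\big)=1=\rho(R)\big(f_0(\beta)+\delta\beta\big).
\ee
Let $p(s)$ and $q(s)$ be the values of $|U'|$ at the level $U=s$, on $[-R,z_0]$ and on $[z_0,R]$ respectively. Then $pp'=-cp-f_0$ and $qq'=cq-f_0$. Hence, for $\max(\alpha,\beta)\leq s<m$,
\be\label{D}
D(s):=\frac{p^2-q^2}{2}=c\int_s^m(p+q)>0 .
\ee

We claim that $\beta<\alpha$. Suppose that $\beta\geq\alpha$. Then $r\geq-\delta$ on $[\alpha,\beta]$. Under (H2) this is clear, and under (H1) it follows from the same inequality at $\alpha$ and $\beta$, given by \eqref{ends}. Applying \eqref{prop} to $U$, we get $p(\beta)\leq\lambda\beta<\mu\beta=q(\beta)$. This contradicts \eqref{D}.

\medskip\noindent\emph{Step 2: a reduction.} Suppose first that (H1) holds and $\alpha\geq s^*$. The function $J=e^{cz}(\phi'U-\phi U')$ vanishes for $|z|\geq R$, and $J'=-\rho U^2r'(U)$ in the patch. By Step 1, $J'$ is first nonnegative and then nonpositive, so $J\geq0$. Integrating $(\rho U)'=c\rho U+J+2\rho U'$ over $\R$, we find $2I=c\int\rho U+\int J>0$.

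If (H1) holds and $\alpha<s^*$, then $f_0'\geq r\geq r(\beta)>-\delta$ on $[\beta,\alpha]$. So in all the remaining cases
\be\label{mono}
f_0'\geq-\delta\quad\text{and}\quad r\geq-\delta\quad\text{on }[\beta,\alpha].
\ee

\noindent\emph{Step 3: the levels below $\alpha$.} Let $z_1\in(z_0,R)$ be such that $U(z_1)=\alpha$. By \eqref{mono} and \eqref{prop}, $U'\geq-\mu U$ and $\phi'\geq-\mu\phi$ on $[z_1,R]$. The second inequality means $\rho'\geq-\lambda\rho$. On this interval, \eqref{first}, \eqref{mono} and \eqref{ends} then give
\be\label{rho}
\frac1\rho\leq f_0(U)+\lambda|U'|\leq f_0(U)+\delta U\leq\frac1{\rho(-R)} .
\ee
Using the values of the tail integrals in \eqref{tails} and $\lambda<\mu$, we deduce that
$$\int_{z_1}^\infty\rho|U'|>\rho(-R)\Big(\alpha-\beta+\frac\beta2\Big)>\frac{\rho(-R)\alpha}2>\int_{-\infty}^{-R}\rho U' .$$
Consequently
\be\label{I0}
I>-\int_{-R}^{z_1}\rho U' .
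\ee
Moreover $q(\alpha)<p(\alpha)=\lambda\alpha$, and $\delta-\lambda^2=c\lambda$. The first inequality in \eqref{rho}, taken at $z_1$, thus gives
\be\label{gap}
\frac1{\rho(z_1)}+c\,p(\alpha)\leq f_0(\alpha)+\delta\alpha=\frac1{\rho(-R)} .
\ee

\noindent\emph{Step 4: the levels above $\alpha$.} Define
$$A(z)=e^{-cz}\Big|\int_{z_0}^ze^{ct}U'(t)^2\,dt\Big|,$$
and let $A_1(s)$, $A_2(s)$ be its values at the level $U=s$ on the left and on the right of $z_0$. We have $\rho U'=e^{cz}(U')^2\,(\phi/U')$ and $(\phi/U')'=e^{-cz}/(U')^2$. Integrate by parts on each side of $z_0$. There is no contribution from $z_0$, since $A=O(|z-z_0|^3)$. We obtain
\be\label{parts}
-\int_{-R}^{z_1}\rho U'=\int_\alpha^m\Big(\frac{A_2}{q^3}-\frac{A_1}{p^3}\Big)ds+\rho(z_1)Q_2-\rho(-R)Q_1,
\ee
where $Q_1=A_1(\alpha)/p(\alpha)$ and $Q_2=A_2(\alpha)/q(\alpha)$. Both parts of the integral converge.

We change variables by setting
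$$\sigma=\log D(s),\qquad\sigma_1=\log D(\alpha),\qquad\tau=\frac{p-q}{p+q},\qquad h_i^2=\frac{2cA_i}{D}.$$
Then $k_1=2p/(p+q)$ and $k_2=2q/(p+q)$. We have
$$\frac{dA_1}{ds}=-p-\frac{cA_1}p,\qquad\frac{dA_2}{ds}=-q+\frac{cA_2}q,\qquad\frac{ds}{d\sigma}=-\frac{D}{c(p+q)} .$$
It follows that
$$\frac{dh_1^2}{d\sigma}=k_1-h_1^2+h_1^2\,\frac{p-q}{2p}=k_1-\frac{h_1^2}{k_1},\qquad\frac{dh_2^2}{d\sigma}=k_2-h_2^2-h_2^2\,\frac{p-q}{2q}=k_2-\frac{h_2^2}{k_2}.$$
As $s\to m$, we have $p\sim q$, $A_i\sim\int_s^mp$ and $D\sim2c\int_s^mp$, so that $h_i\to1$. Thus \eqref{hode} holds. In these variables
$$\int_\alpha^m\frac{A_1}{p^3}\,ds=\frac{I_1}{c^2},\qquad\int_\alpha^m\frac{A_2}{q^3}\,ds=\frac{I_2}{c^2},\qquad Q_i=\frac{p-q}{2c}\,\frac{h_i^2}{k_i}\ \Big|_{s=\alpha}.$$

It remains to estimate the boundary terms in \eqref{parts}. Put $\Delta=(\sqrt{Q_1}-\sqrt{Q_2})_+$. The Cauchy--Schwarz inequality and \eqref{gap} give
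$$Q_1\leq(\sqrt{Q_2}+\Delta)^2\leq\Big(\rho(z_1)Q_2+\frac{\Delta^2}{c\,p(\alpha)}\Big)\frac1{\rho(-R)} .$$
Since $(p-q)/2p=\tau/k_1$, this means that
$$\rho(z_1)Q_2-\rho(-R)Q_1\geq-\frac{\Delta^2}{c\,p(\alpha)}=-\frac1{c^2}\,\frac\tau{k_1}\Big(\frac{h_1}{\sqrt{k_1}}-\frac{h_2}{\sqrt{k_2}}\Big)_+^2\ \Big|_{\sigma=\sigma_1}.$$
By Lemma \ref{ineq}, the right-hand side of \eqref{parts} is nonnegative. Hence $I>0$ by \eqref{I0}. \fin

\subsection{Continuation towards lower speeds}

\begin{Lemma}\label{shoot}
(i) If $\Theta(\alpha,c)<0$, there is a compactly supported subsolution at speed $c$.

\noindent(ii) If $c\in\Sigma(f)$ and $\alpha=\overline U_c(-R)$, then $u_\alpha(\cdot;\alpha,c)\geq0$ on $[-R,R]$.
\end{Lemma}

\pf{} (i) Increase the initial slope slightly. We get a positive solution on $[-R,R]$ with $u'(-R)>\lambda u(-R)$ and $u'(R)<-\mu u(R)$. Its continuation by $u''+cu'=\delta u$ vanishes at a finite point on each side. Extended by $0$ beyond these points, it is a subsolution.

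(ii) Let $\alpha'>\alpha$ be close to $\alpha$, and extend $u(\cdot;\alpha',c)$ exponentially to the left. Suppose that it meets $\overline U_c$ at a first point of $(-R,R]$. The function equal to $u(\cdot;\alpha',c)$ before this point and to $\overline U_c$ after it is a subsolution. It exceeds $\overline U_c$ at $-R$, which contradicts Lemma \ref{sub}. Thus $u(\cdot;\alpha',c)>\overline U_c$ on $[-R,R]$, and we let $\alpha'\downarrow\alpha$. \fin

\pf{ of Theorem \ref{thB}} Let $c\in\Sigma(f)$ and $\alpha=\overline U_c(-R)$. If $\Theta_\alpha(\alpha,c)\neq0$, then $\Theta(\alpha',c)<0$ for some $\alpha'$ near $\alpha$, and this persists for nearby speeds. If $\Theta_\alpha(\alpha,c)=0$, then Lemma \ref{shoot}(ii) and Proposition \ref{fold} give $\Theta(\alpha,c')<0$ for $c'$ slightly smaller than $c$. In both cases $\Sigma(f)$ contains a left neighbourhood of $c$.

By Proposition \ref{closed}, $\Sigma(f)$ also contains the positive limits of its decreasing sequences. These two facts show that $(0,c]\subset\Sigma(f)$ for every $c\in\Sigma(f)$. Set $c^*=\sup\Sigma(f)$, with $c^*=0$ if $\Sigma(f)$ is empty. Lemmas \ref{est} and \ref{sub} give $\clin\leq c^*<\infty$. If $c^*>\clin$, then $c^*\in\Sigma(f)$ by Proposition \ref{closed}. Under \eqref{h5}, $c^*>0$ by \eqref{BN}. This proves all the statements on waves.

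Let $0<c<c^*$. By the parabolic comparison principle, it is enough to find a compactly supported subsolution. Take $c_n\downarrow c$ and $\alpha_n=\overline U_{c_n}(-R)$. If $\max\overline U_{c_n}\to0$ along a subsequence, Lemma \ref{small} applies. Otherwise a subsequence converges to a wave $u(\cdot;\alpha,c)$, and $u_\alpha(\cdot;\alpha,c)\geq0$ by continuity. If $\Theta_\alpha(\alpha,c)\neq0$, then $\Theta(\cdot,c)$ takes negative values. If not, $\Theta_c>0$ near $(\alpha,c)$, so that $\Theta(\alpha_n,c)<\Theta(\alpha_n,c_n)=0$ for large $n$. We conclude by Lemma \ref{shoot}(i).

Finally let $c>c^*$ and $M'=\max(M,\sup u_0)$. In the moving frame, the solution $\overline u$ starting from $M'$ lies above $u$ and is nonincreasing in time. It converges locally uniformly to a bounded nonnegative steady state. This state satisfies \eqref{decay}, so it is $0$. For $|z|\geq R$ and $t\geq t_0$, comparison gives $\overline u(t,z)\leq\max_\pm\overline u(t_0,\pm R)+M'e^{-\delta(t-t_0)}$. The convergence is therefore uniform. \fin

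\section{Examples and discussion}\label{s5}

\subsection{The classical reaction terms}

The functions $s(1-s)$, $s^2(1-s)$ and $s(1-s)(s-\vartheta)$, with $0<\vartheta<1$, satisfy (H1) with $M=1$. As usual they are modified for large $s$ to be Lipschitz, which does not change the waves. Theorem \ref{thB} gives a critical speed for all $R$ and $\delta$. For the last two, $\clin=0$, so a wave exists at the critical speed whenever $c^*>0$.

The remaining function simulated in \cite{BN} is $s(1-s)(s-0.2)(1.1-s)(1.5-s)$, with $\delta=1$. The minimum of its derivative on $[0,1.5]$ is $-0.39$, so it satisfies (H2).

\subsection{A monostable patch without a critical speed}

\begin{Prop}\label{counter}
There are $R>0$ and a smooth $f_0$, with $f_0(0)=f_0(1)=0$, $f_0'(0)>0>f_0'(1)$, $f_0>0$ on $(0,1)$ and $f_0<0$ on $(1,\infty)$, such that the patch model with $\delta=1$ satisfies \eqref{h1}--\eqref{h5} and $\underline c<\overline c$.
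\end{Prop}

\pf{} We concentrate the growth near two densities. Let $b$ be smooth, positive on $(0,1)$ and zero elsewhere, with $\int b=1$. For $0<\eta<1/10$, put
$$g(s)=\frac1{50\eta}\,b\Big(\frac{1/2-s}\eta\Big)+\frac1{8\eta}\,b\Big(\frac{1-s}\eta\Big).$$

\noindent\emph{Step 1: if $f_0=g$, $c=0$ and $R<1-2\eta$, there is no positive solution satisfying \eqref{robin}.} Such a solution would have an interior maximum $m$ with $g(m)>0$. It would satisfy $(U')^2=2\int_U^mg$ and $U(\pm R)=|U'(\pm R)|$.

If $2/5<m<1/2$, then $|U'|\leq1/5$, hence $U(\pm R)\leq1/5$. Each side of the maximum then has length at least $1$. If $m>1-\eta$, then $|U'|\leq1/2$ wherever $U\geq1/2$, hence $U(\pm R)\leq1/2$. Each side then has length at least $1-2\eta$. Both cases contradict $R<1-2\eta$.

\medskip\noindent\emph{Step 2: a subsolution at a positive speed.} Fix $c>0$ small and $\vartheta\in(0,1)$. Solve $U''+cU'+g(U)=0$ with $U(0)=1-\vartheta\eta$ and $U'(0)=0$, and let $\eta\to0$. In the variables $t=z/\eta$ and $v=(1-U)/\eta$, the equation near $z=0$ becomes $v_{tt}+c\eta v_t=b(v)/8$. So on both sides $U$ leaves $[1-\eta,1]$ within a distance $O(\eta)$, with
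$$|U'|\to k:=\frac12\Big(\int_\vartheta^1b\Big)^{1/2}.$$
We take $\vartheta$ small, so that $k$ is as close to $1/2$ as we wish. Where $g(U)=0$, the quantity $U'+cU$ is constant.

On the left we have $U'=k+c(1-U)$ in the limit. The trajectory crosses the line $U'=\lambda U$ at the level $(k+c)/\mu\in(1/2,1)$. On the right, $|U'|=k-c(1-U)$ in the limit, until $U=1/2$. The solution then crosses $[1/2-\eta,1/2]$ within a distance $O(\eta)$, and $(U')^2$ increases by $1/25+o(1)$. Since $(k-c/2)^2+1/25>\mu^2/4$, we have $U'<-\mu U$ at the end of this crossing.

As $|U'|$ is proportional to $e^{-cz}$ where $g(U)=0$, the distance between these two points tends to
$$\ell(c,k)=\frac1c\log\frac{\lambda\,(k+c)}{\mu\,(k-c/2)},\qquad\text{and}\qquad\ell\Big(c,\frac12\Big)=2-\frac32c+O(c^2).$$
Fix a small $c=c_1>0$, then $R$ with $\ell(c_1,1/2)<2R<2$, then $\vartheta$ small, and finally $\eta$ small. Then $R<1-2\eta$, and a translate of the piece of $U$ just described fits in $(-R,R)$. Continue it by multiples of $e^{\lambda z}$ on the left and of $e^{-\mu z}$ on the right. We obtain a subsolution at speed $c_1$, for every $f_0$ such that $f_0\geq g$ on $[0,1]$.

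\medskip\noindent\emph{Step 3: conclusion.} With $r_\epsilon$ as in section \ref{s3}, take
$$f_0(s)=g(s)+r_\epsilon\,s(1-s)e^{-s/\epsilon}.$$
This function has the required signs, and $\clin=\epsilon$. So \eqref{h1}--\eqref{h5} hold, and $c_1\in\Sigma(f)$ by Step 2.

Suppose that there are waves with speed $2\epsilon$ along a sequence $\epsilon\to0$. Since $f_0(s)<r_\epsilon s$ on $(0,2/5]$, their maxima exceed $2/5$ by \eqref{low}. They are bounded by $1$, and $f_0\to g$ uniformly on $[0,1]$. A subsequence therefore converges in $C^1([-R,R])$ to a solution excluded by Step 1. Hence $\underline c\leq2\epsilon<c_1\leq\overline c$ for small $\epsilon$. \fin

\subsection{Open questions}

Theorem \ref{thB} concerns a patch with sharp edges. We do not know which smooth habitat profiles, such as those of \cite{HMW,BFHJW}, have a single critical speed. Also, $c^*$ separates the speeds for which some initial data persist from those for which none does. We have not shown that a \emph{fixed} initial datum has a single threshold speed, as is the case for the unbounded habitats of \cite{BG}.

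\end{document}
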